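\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{fed}{\textbf{Definition}}[section]
\newtheorem{lemma}[fed]{\textbf{Lemma}}
\newtheorem{prop}[fed]{\textbf{Proposition}}
\newtheorem{cor}[fed]{\textbf{Corollary}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}

\begin{document}
\parindent=0pt
\parskip=4pt

\title{Invariants of Stark-Zeeman homotopies and the Riemann-Hurwitz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Arnold's invariant $J^+$ of a generic loop in the plane jumps at direct self-tangencies and ignores inverse self-tangencies and triple points~\cite{arnold}. This suits the restricted three-body problem, whose simple periodic orbits have no direct self-tangencies. A family of such orbits need not be a regular homotopy, however, since an orbit acquires a cusp when it comes to rest or collides with the primary at the origin. Cieliebak, Frauenfelder and van Koert~\cite{cfk} called the resulting deformations \emph{Stark-Zeeman homotopies}. To a generic loop $K$ in $\C^*=\C\setminus\{0\}$ with winding number $w_0(K)$ around the origin they attached the numbers
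$$
   \J_1(K)=J^+(K)+\tfrac12w_0(K)^2,\qquad \J_2(K)=J^+(\Gamma),
$$
where $\Gamma$ is one of the loops that make up the preimage of $K$ under the Levi-Civita map $L(v)=v^2$. They proved the following two theorems.
\\ \\
\textbf{Theorem A: }\emph{Neither $\J_1$ nor $\J_2$ changes along a Stark-Zeeman homotopy.}
\\ \\
\textbf{Theorem B: }\emph{Generic loops in $\C^*$ with $w_0$ odd satisfy $\J_2=2\J_1-1$. For each even integer $w$, every element of $2\Z\times2\Z$ is the value of $(\J_1,\J_2)$ on some generic loop in $\C^*$ with $w_0=w$.}
\\ \\
The purpose of this note is a short proof of both. Viro's formula~\cite{viro} extends $J^+$ to curves consisting of several loops. With this extension, a count of Euler characteristics gives
\begin{equation}\label{eq:intro}
   J^+\bigl(L^{-1}(K)\bigr)=2\J_1(K)-1
\end{equation}
for \emph{both} parities of $w_0(K)$. So $\J_1$, like $\J_2$, is an invariant of the regularized orbit, and its correction term $\frac12w_0^2$ is the contribution of the branch point of $L$. Theorem A follows for both invariants at once, because a collision lifts to an inverse self-tangency. The odd case of Theorem B is~\eqref{eq:intro} itself. For the even case we attach small curls to one loop in three places.

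The only result on $J^+$ that we take from the literature is Arnold's characterization, stated in Section~\ref{sec:plane}. In particular, we include a proof of Viro's formula.

Section~\ref{sec:earlier} describes the earlier work and what we owe to it. Section~\ref{sec:sz} defines Stark-Zeeman homotopies and lifts them under $L$. Theorems A and B are proved in Section~\ref{sec:topology}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Earlier work on $J^+$ and periodic orbits}\label{sec:earlier}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The original proof~\cite[Sections 4.2--4.4]{cfk} uses three separate reductions to model curves, each followed by a computation on diagrams. The first determines how $J^+$ changes when a curl is added, and leads to the invariance of $\J_1$. The second proves the relation for odd $w_0$, by deforming loops in $\C^*$ to spirals and solving recursions for the spirals and their lifts. The third concerns $2$-satellites, which are combined with direct self-tangencies and connected sums to treat even $w_0$. The invariance of $\J_2$ is obtained there by lifting the homotopy, and we keep that idea. Cieliebak, Frauenfelder and Zhao~\cite{cfz} carried the theory over to two centers, and introduced an interior connected sum to study the independence of their invariants.

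Viro~\cite{viro}, guided by Rokhlin's complex orientation formula, expressed $J^+$ through squares of winding numbers and extended it to collections of immersed circles. Kim and Kim~\cite{kim-kim} and Mai~\cite{mai} use his formula in their work on $\J_1$ and $\J_2$. H\"au\ss ler~\cite{haeussler} proved the formula by checking it on Arnold's moves, and we do the same, with the various orientations handled together. Motivated in part by regularization, H\"au\ss ler also studied an invariant $J^{2+}$ of pairs of loops, which equals $V+1$ in the notation~\eqref{eq:V} below.

Thus the statements of Section~\ref{sec:plane} are known, and the curl rule in Lemma~\ref{lem:moves}(a) is, for a single loop, the one in~\cite[Section 4.2]{cfk}. What appears to be new is the identity~\eqref{eq:intro} for both parities, its derivation from the Riemann-Hurwitz formula, its use for Theorem A, and the construction in Proposition~\ref{prop:even}. They make the deformation to normal forms in $\C^*$, the recursions, the satellites and the connected sums unnecessary.

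%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stark-Zeeman homotopies and their lifts}\label{sec:sz}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Stark-Zeeman homotopies}

A \emph{curve} is an immersion of finitely many oriented circles into $\C$, and a \emph{loop} is an immersion of one. A curve $K$ is \emph{generic} if its only multiple points are transverse double points. Its \emph{faces} are the components of $\C\setminus K$. \emph{Adding a curl} means replacing a short embedded arc of $K$ by an arc with one double point, inside a disk that meets no other part of $K$. The curl may be put in the face to the left of the arc or in the face to the right. It is \emph{exterior} if that face is unbounded. A self-tangency of a curve may involve two different loops. It is \emph{direct} if the two branches point the same way and \emph{inverse} otherwise.

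\begin{fed}[\cite{cfk}]
A \emph{Stark-Zeeman homotopy} is a deformation through generic loops in $\C^*$, interrupted by finitely many of the following events, each of which may be passed in either direction:
\begin{itemize}
\item an inverse self-tangency or a triple point in $\C^*$;
\item the addition of an exterior curl, through a cusp in $\C^*$;
\item a \emph{collision}, in which a curl around the origin is born from a cusp at the origin.
\end{itemize}
\end{fed}

A collision is the event $(I_0)$ drawn in~\cite[Figures 4 and 5]{cfk}. Up to orientation and isotopy, which is all that matters here, it is given near the origin by
\begin{equation}\label{eq:collision}
   q_s(t)=\bigl(t+i(t^2-s)\bigr)^2 .
\end{equation}
For $s<0$ this is an embedded arc making a hairpin turn around the origin, and for $s=0$ it has a cusp. For $s>0$ it has one double point, at $t=\pm\sqrt s$, and its curl encircles the origin in the opposite sense to the hairpin.

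\subsection{Levi-Civita lift of a Stark-Zeeman homotopy}

Let $L\colon\C\to\C$, $L(v)=v^2$. For a generic loop $K\subset\C^*$ the preimage
$$
   \wh K:=L^{-1}(K)
$$
is a generic curve, with the orientation inherited from $K$. If $w_0(K)$ is odd, then $\wh K$ is a single loop $\Gamma$. If $w_0(K)$ is even, then $\wh K$ consists of two loops $\Gamma$ and $-\Gamma$, which differ by a rotation. In both cases we call $\Gamma$ a \emph{lift} of $K$.

\begin{lemma}\label{lem:lift}
During a Stark-Zeeman homotopy of $K$, the curve $\wh K$ and each of its loops change only by isotopies of $\C$, inverse self-tangencies, triple points, and the addition or removal of exterior curls.
\end{lemma}

{\bf Proof: }
Between events $\wh K$ moves by an isotopy. An event other than a collision takes place in a disk in $\C^*$, so it is copied in each of the two disks above it. An exterior curl lifts to exterior curls, because a path to infinity in $\C^*\setminus K$ lifts to paths to infinity in $\C^*\setminus\wh K$. The preimage of~\eqref{eq:collision} consists of the two parabolas
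$$
   t\mapsto\pm\bigl(t+i(t^2-s)\bigr),
$$
which pass through an inverse self-tangency at $s=0$. This proves the claim for $\wh K$. If $\wh K$ has two loops, then erasing one of them turns each event on the list into an event of the same kind or an isotopy.
\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Topology of the regularized orbit}\label{sec:topology}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Plane curves and Viro's formula}\label{sec:plane}

Arnold~\cite{arnold} characterizes $J^+$ as the unique isotopy invariant of generic loops with the following two properties.
\begin{itemize}
\item It grows by $2$ when two double points are created at a direct self-tangency, and is unchanged at inverse self-tangencies and triple points.
\item It equals $0$ on the figure eight, and $-2k$ on a circle of either orientation with $k\geq0$ separate curls on its inside.
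\end{itemize}
Uniqueness is a consequence of the Whitney-Graustein theorem~\cite{whitney}, by which every loop is regularly homotopic to one of these standard loops. For the same reason $J^+$ is even.

For a generic curve $K$ and $z\notin K$, let $w_K(z)$ be the sum of the winding numbers of its loops around $z$. The function $w_K$ is determined by the following rule:
\begin{itemize}
\item[$(W)$] it is constant on faces, zero near infinity, and greater by $1$ on the left of each arc than on its right.
\end{itemize}
At a double point $p$, let $w_K(p)$ be the mean of the values in the four corners at $p$. We put
\begin{equation}\label{eq:V}
   V(K):=1+\sum_{p}\bigl(1+w_K(p)^2\bigr)-\sum_{C}\chi(C)\,w_K(C)^2,
\end{equation}
where $p$ runs over the double points, $C$ runs over the faces, and $\chi$ is the Euler characteristic. This number is invariant under isotopies of $\C$.

\begin{lemma}\label{lem:moves}
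Let $K$ be a generic curve.

(a) Adding a curl in a face of winding number $m$ changes $V$ by $-2\eps m$, where $\eps=1$ if the curl is on the left of its arc and $\eps=-1$ if it is on the right.

(b) Creating two double points at a self-tangency changes $V$ by $2$ if the tangency is direct, and by $0$ if it is inverse.

(c) Passing through a triple point does not change $V$.
\end{lemma}

{\bf Proof: }
Each move takes place in a disk $D$ which the curve cuts into contractible cells. On $\partial D$ and outside $D$, neither the curve nor its winding numbers change. By additivity of $\chi$, the change of $V$ is therefore the change of a local sum, in which each double point in $D$ counts $1+w_K^2$ and each cell counts $-w_K^2$.

(a) There is one new cell, with $w_K=m+\eps$. There is one new double point, whose corners have the values $m+\eps,\,m,\,m-\eps,\,m$. So the change is
$$
   1+m^2-(m+\eps)^2=-2\eps m.
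$$

In (b) and (c) the curve meets $D$ in embedded arcs. Let $h_j\colon D\to\{0,\pm\frac12\}$ equal $\frac12$ to the left of the $j$-th arc, $-\frac12$ to its right, and $0$ on it. By $(W)$ we have $w_K=m+\sum_jh_j$ on all cells and double points in $D$, with a constant $m$ that is the same before and after the move.

(b) Let $e$ be the value of $h_1+h_2$ on the strip between the two arcs before the move. Thus $e=0$ in the direct case and $e=\pm1$ in the inverse case. The move creates two double points with $w_K=m$ and a bigon with $w_K=m-e$, and it cuts the strip, where $w_K=m+e$, into two cells. So the change is
$$
   2(1+m^2)-(m-e)^2-(m+e)^2=2-2e^2.
$$

(c) Only the central triangle and its vertices are affected. Let $e_j$ be the value of $h_j$ on the triangle. The vertex opposite the $j$-th arc has $w_K=m+e_j$, so the triangle and its vertices together contribute
$$
   \sum_{j=1}^3\bigl(1+(m+e_j)^2\bigr)-\Bigl(m+\sum_{j=1}^3e_j\Bigr)^2
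   =3+2m^2+\sum_{j=1}^3e_j^2-\Bigl(\sum_{j=1}^3e_j\Bigr)^2 .
$$
The move replaces each $e_j$ by $-e_j$, which leaves this expression unchanged.
\hfill$\square$

\begin{cor}[Viro's formula]\label{cor:viro}
Every generic loop $K$ has $V(K)=J^+(K)$.
\end{cor}

{\bf Proof: }
Parts (b) and (c) of the lemma give Arnold's first property. A circle has $V=1-1=0$. By (a), a curl on its outside changes nothing, and each curl on its inside, where $m=\eps$, adds $-2$. This is the second property.
\hfill$\square$

\subsection{Invariance of $\J_1$ and $\J_2$}

\begin{prop}\label{prop:RH}
For every generic loop $K\subset\C^*$ with lift $\Gamma$,
$$
   V(\wh K)=2\J_1(K)-1\qquad\text{and}\qquad V(\Gamma)=\J_2(K).
$$
\end{prop}

{\bf Proof: }
The second equation is Corollary~\ref{cor:viro}. For the first, note that $L$ is an orientation preserving local diffeomorphism along $\wh K$. Hence $w_K\circ L$ satisfies $(W)$ for $\wh K$, so that
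\begin{equation}\label{eq:pullback}
   w_{\wh K}=w_K\circ L
\end{equation}
on faces, and therefore also at double points. Each double point of $K$ has two preimages. The preimage of a face $C$ is a union of faces of $\wh K$, and it covers $C$ twice, with branching only at the origin. Its Euler characteristic is thus $2\chi(C)$ if $0\notin C$, and $2\chi(C)-1$ if $0\in C$. Inserting this in~\eqref{eq:V} gives
$$
   V(\wh K)-1=2\bigl(V(K)-1\bigr)+w_0(K)^2.
$$
Since $V(K)=J^+(K)$, this is the first equation.
\hfill$\square$

\medskip
{\bf Proof of Theorem A: }
By Lemma~\ref{lem:moves}, none of the changes listed in Lemma~\ref{lem:lift} affects $V$ (an exterior curl has $m=0$). So $V(\wh K)$ and $V(\Gamma)$ are constant along a Stark-Zeeman homotopy, and by Proposition~\ref{prop:RH} so are $\J_1$ and $\J_2$.
\hfill$\square$

\subsection{Comparison of $\J_1$ and $\J_2$}

For odd winding number we have $\wh K=\Gamma$, so Proposition~\ref{prop:RH} contains the following statement.

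\begin{cor}\label{cor:odd}
A generic loop $K\subset\C^*$ with $w_0(K)$ odd satisfies $\J_2(K)=2\J_1(K)-1$.\hfill$\square$
\end{cor}

For even winding number, the effect of a curl on $\J_1$ depends on both loops $\pm\Gamma$, while its effect on $\J_2$ depends on only one. This lets us vary the two invariants separately.

\begin{prop}\label{prop:even}
Let $w$ be an even integer. Every element of $2\Z\times2\Z$ equals $(\J_1(K),\J_2(K))$ for some generic loop $K\subset\C^*$ with $w_0(K)=w$.
\end{prop}

{\bf Proof: }
Consider the three counterclockwise semicircles
$$
   \alpha(t)=i+4e^{it},\qquad \beta(t)=i-2+e^{it},\qquad \gamma(t)=-(i+2+e^{it}),\qquad 0\leq t\leq\pi.
$$
Thus $\beta$ and $-\gamma$ are two small arches standing side by side under the large arch $\alpha$, and the six arcs $\pm\alpha,\pm\beta,\pm\gamma$ are disjoint. Join $\alpha,\beta,\gamma$ into one loop $\Gamma$ by arcs in the punctured strip $\{|\mathrm{Im}\,v|<1\}\setminus\{0\}$, and let one of these arcs circle the origin as often as is needed to make $w_0(\Gamma)=w/2$. After a small perturbation of the joining arcs, $K=L(\Gamma)$ is a generic loop with lift $\Gamma$ and $w_0(K)=w$. Both of its invariants are even, since $J^+$ and $w^2/2$ are.

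Now add a small curl to $\Gamma$, on the side $\eps$ of an arc, near a point $v$ on that side. This adds a curl to $K$ on the same side, near $v^2$, and preserves $w_0(K)$. By~\eqref{eq:pullback} we have $w_K(v^2)=w_\Gamma(v)+w_\Gamma(-v)$. So by Lemma~\ref{lem:moves}(a) the pair $(\J_1,\J_2)$ changes by
$$
   -2\eps\,\bigl(w_\Gamma(v)+w_\Gamma(-v),\;w_\Gamma(v)\bigr).
$$
Take $v$ near the midpoint of $\beta$ or $\gamma$. The vertical rays from $\pm v$ that lead away from the strip meet $\Gamma$ only in the semicircles, and $(W)$ gives the following values.
$$
\begin{array}{l|c|c|c|c}
\text{position of the curl}&\eps&w_\Gamma(v)&w_\Gamma(-v)&\text{change of }(\J_1,\J_2)\\ \hline
\text{outer side of }\beta&-1&1&0&(2,2)\\
\text{outer side of }\gamma&-1&0&1&(2,0)\\
\text{inner side of }\gamma&+1&1&1&(-4,-2)
\end{array}
$$
A curl does not alter winding numbers outside its own small disk, so each of the three changes can be made any number of times. The first two vectors form a basis of $2\Z\times2\Z$, and the three vectors sum to zero. Hence every element of $2\Z\times2\Z$ is a combination of them with nonnegative integer coefficients, and $(\J_1,\J_2)$ can be brought to any prescribed value in $2\Z\times2\Z$.
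\hfill$\square$

\medskip
Corollary~\ref{cor:odd} and Proposition~\ref{prop:even} are the two assertions of Theorem B.

\subsection{Further discussion}

{\bf Two centers. }
The count in Proposition~\ref{prop:RH} also applies to the Birkhoff map $B(z)=\frac12(z+z^{-1})$, a double cover $\C^*\to\C$ branched over $\pm1$. If $K$ is a generic loop avoiding $\pm1$, then $w_K\circ B$ vanishes near $0$ and near $\infty$, so by $(W)$ it is the winding number of $B^{-1}(K)$. The unbounded face of $K$ contributes nothing, and each branch point contributes one square. Therefore
$$
   V\bigl(B^{-1}(K)\bigr)=2\Bigl(J^+(K)+\tfrac12w_K(-1)^2+\tfrac12w_K(1)^2\Bigr)-1 .
$$
The expression in parentheses is the two-center version of $\J_1$. For the two-center invariants and the relations between them, see~\cite{cfz}.

\end{document}
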